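\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1: }}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\mdr}{{\sf mDaR}}
\newcommand{\opt}{{\sf OPT}}
\newcommand{\flow}{{\sf flow}}

\title{Minimum Makespan Multi-vehicle Dial-a-Ride by Ball Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em multi-vehicle Dial-a-Ride}, $q$ vehicles of capacity $k$ are stationed at depots in an $n$-vertex metric. They
must carry $m$ objects from given sources to given destinations and then return home, and the {\em makespan} is the
time at which the last of them is back. In the {\em preemptive} version an object can be set down on the way and
collected later, possibly by another vehicle. G\o rtz, Nagarajan and Ravi gave a randomized $O(\log^3 n)$-approximation
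algorithm for minimizing the makespan, in which no object is preempted more than once.

We give a short, self-contained proof of their theorem. The proof also improves the result: the algorithm is
deterministic, its ratio is $O(\log n)$, and it still preempts each object at most once. It consists of two
applications of the classical ball-growing procedure, one to the depots and one to the pieces of a tour. The first
application alone recovers the known $O(\log t)$-approximation for uncapacitated vehicles at $t$ distinct depots, now
with one preemption per object.
\end{abstract}

\section{Introduction}

The preemptive, minimum makespan, multi-vehicle Dial-a-Ride problem (\mdr) asks how quickly a fleet of capacitated
vehicles, starting from several depots, can move a set of objects between prescribed pairs of vertices. Objects may
change vehicles at any vertex. G\o rtz, Nagarajan and Ravi~\cite{gnr} studied the problem as a model of courier
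services, and their main theorem is a randomized $O(\log^3 n)$-approximation that preempts each object at most once.
With a single vehicle the known ratio is $O(\log n)$~\cite{cr,frt}, or $O(\log^2 n)$ if the tour is to preempt each
object at most once~\cite{ghnr}.

A natural plan for many vehicles is to build a good single-vehicle solution and share it out. This meets two obstacles.
A piece of the solution may be far from every vehicle that is free to take it, and an object may be on board at a point
where the solution is cut. In~\cite{gnr} the first obstacle is handled by a matching argument and a recursion on the
overloaded vehicles. The second is handled by cutting a bounded-delay tour at random, discarding the objects that are
cut, and repeating $O(\log m)$ times. That tour comes from tree embeddings and light approximate shortest path trees,
and a separate phase for heavy demands removes the dependence on $m$.

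We arrange that neither obstacle occurs. The vehicles are first divided into teams, in which every member is close to
all of the team's work. That work is then expressed as short round trips, between which a vehicle is empty. Sharing it
out takes only a division of a time interval into equal parts.

\subsection{Results, Techniques and Paper Outline}

\noindent{\bf Uncapacitated \mdr.} Section~\ref{sec:uncap} forms the teams, by growing balls in a graph on the depots.
This step is valid for any capacity. When the capacity is unlimited it gives the following almost immediately.

\begin{thm}\label{th:uncap}
Uncapacitated preemptive \mdr\ with $t$ distinct depots has a deterministic $O(\log t)$-approximation algorithm whose
schedule preempts each object at most once, and only at a depot.
\end{thm}
The ratio is that of~\cite[Theorem~1]{gnr}, where an object may be preempted $O(\log t)$ times.

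\paragraph{Capacitated \mdr.} Our main result is proved in Section~\ref{sec:cap}.

\begin{thm}\label{th:main}
Preemptive \mdr\ has a deterministic $O(\log n)$-approximation algorithm whose schedule preempts each object at most
once. This holds even if the objects have different weights.
\end{thm}
This contains the main theorem of G\o rtz et al.~\cite[Theorem~3]{gnr}, its weighted version, and their $O(\log^2 n)$
bound for capacitated \mdr\ on metrics excluding a fixed minor. The algorithm has three steps.
(1)~We form the {\em teams}. A team's objects are served in an optimal schedule by at most twice as many vehicles as
the team has (Lemma~\ref{lem:teams}).
(2)~We give each object a {\em hub}, by growing balls among the pieces of a tour at each distance scale. Short trips
carry the objects to and from their hubs (Theorem~\ref{th:trips}).
(3)~Each team divides its trips evenly and works in two rounds (Subsection~\ref{subsec:algo}).
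The radius of the balls and the number of scales each cost a logarithm, but these losses add rather than multiply. The
only subroutines are breadth-first search and minimum spanning trees.

\subsection{Related Work}

The single-vehicle $O(\log n)$ ratio is due to Charikar and Raghavachari~\cite{cr}, combined with the tree embedding
of~\cite{frt}. G\o rtz~\cite{g} proved $\Omega(\log^{1/4-\epsilon}n)$ hardness for that case, unless NP has randomized
algorithms of quasi-polynomial expected running time. Gupta et al.~\cite{ghnr} showed that one preemption per object
costs at most a factor $O(\log^2 n)$; Theorem~\ref{th:main} with $q=1$ lowers this to $O(\log n)$. Recent work of Zhao
and Xiao~\cite{zx1,zx2} concerns the non-preemptive problem. Both papers quote $O(\log^3 n)$ for preemptive \mdr, and we
know of no later improvement or simplification.

Our ingredients have well-known sources. Lemma~\ref{lem:cover} is the ball-growing argument of Awerbuch~\cite{a}, in
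the form of a sparse cover~\cite{ap} and with node weights. Cutting a spanning tree or tour at every distance scale and
then working with the graph of pieces is a standard way to build light spanners~\cite{abp,cdns,es}. Such spanners give
logarithmic guarantees for the related single-cable network design problem~\cite{mp,grtu}. Splitting a tour into
capacitated trips goes back to Haimovich and Rinnooy Kan~\cite{hk}, and splitting one among vehicles to Frederickson,
Hecht and Kim~\cite{fhk}.

The closest earlier work is~\cite{gnr} itself. Routing each object through one hub comes from~\cite{ghnr,gnr}.
From~\cite{gnr} we also take the two-round schedule, and the observation that only nearby vehicles can handle an object
in an optimal solution. For minor-free metrics, that paper already groups objects by distance and routes them through
the centers of a cover, which it requires to have well-separated clusters. What we add is the reduction to teams, and a
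hub construction that needs only a bound on the {\em total size} of the cover and so applies in every metric.

\subsection{Problem Definition and Preliminaries}\label{subsec:prelim}

An instance of \mdr\ has a metric $(V,d)$ with $|V|=n$, a capacity $k$, and $q$ vehicles with depots
$r_1,\dots,r_q\in V$. Each object $i\in[m]$ has a source $s_i$, a destination $t_i$ (its two {\em end-points}) and a
weight $0<w_i\le k$. The unweighted problem has $w_i=1$, and the uncapacitated problem has $k\ge\sum_i w_i$. Vehicles
leave their depots at time $0$, move at unit speed, may wait, and never carry weight more than $k$. They may load and
unload at any vertex. A schedule is feasible if all objects end at their destinations and all vehicles at their own
depots, and $\opt$ is the least makespan of such a schedule. An object with $s_i=t_i$ can be deleted; if it is kept, we
require that some vehicle load and unload it.

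Let $R$ be the set of distinct depots and $t=|R|$. We write $\lg$ for $\log_2$, and put $\ell=2+\lg n$ and
$\ell_t=2+\lg t\le\ell$. For a set $D$ of objects, let $w(D)=\sum_{i\in D}w_i$ and
$$\flow(D)=\frac1k\sum_{i\in D}w_i\,d(s_i,t_i).$$

\paragraph{Guessing the makespan.} Let $B_0=\max_i\max\{d(R,s_i),d(s_i,t_i)\}$. Then $B_0\le\opt\le 4mB_0$, where the
upper bound comes from serving the objects one at a time, each from the depot nearest its source. Our algorithms take a
parameter $B\ge B_0$ and always produce a feasible schedule. We run them with $B=2^jB_0$ for
$0\le j\le\lceil\lg 4m\rceil$ and keep the best result. One of these values satisfies $\opt\le B\le2\,\opt$, so it is
enough to bound the makespan in terms of $B$ when $B\ge\opt$.

\paragraph{Cutting a walk.} To {\em cut a walk of length $L$ into $g$ parts}, divide $[0,L]$ into $g$ equal intervals
and place each vertex in an interval containing the time of its first visit. Join the vertices of each non-empty
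interval in the order of their first visits. This gives at most $g$ vertex-disjoint paths, called {\em segments}, which
cover the vertices of the walk. By the triangle inequality each has length at most $L/g$.

\paragraph{Ball growing.} The next lemma is applied to two auxiliary graphs, whose vertices we call nodes. A single
node counts as a clique.

\begin{lem}\label{lem:cover}
Let $G$ be a graph on $N$ nodes with positive node weights $\mu$. In polynomial time one can find node sets
$X_a\subseteq Y_a$, for $a=1,\dots,p$, such that:
\begin{enumerate}
\item The sets $X_a$ partition the nodes, and $\mu(Y_a)\le2\mu(X_a)$ for every $a$.
\item Each induced graph $G[Y_a]$ has a rooted spanning tree with at most $2+\lg N$ levels.
\item Every clique of $G$ is contained in some $Y_a$.
\end{enumerate}
\end{lem}
\begin{pf}
For $a=1,2,\dots$, let $G_a$ be $G$ with $X_1,\dots,X_{a-1}$ deleted, and stop when it is empty. Take a heaviest node
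$c$ of $G_a$, and let $A_j$ be the set of nodes within $j$ hops of $c$ in $G_a$. For the least $j\ge0$ with
$\mu(A_{j+1})\le2\mu(A_j)$, set $X_a=A_j$ and $Y_a=A_{j+1}$. Property~1 holds by construction. Since
$2^j\mu(c)\le\mu(A_j)\le N\mu(c)$, we have $j\le\lg N$. The breadth-first tree of $Y_a$ from $c$ has at most $j+2$
levels, which gives property~2. Finally, if $X_a$ is the first set to meet a given clique, then the whole clique lies in
$G_a$ and within one hop of $X_a$, hence in $Y_a$.
\end{pf}

\section{Uncapacitated Multi-Vehicle Dial-a-Ride}\label{sec:uncap}

We first split an instance with arbitrary capacity into teams that work independently. We then show how a team proceeds
when there is no capacity constraint; that part is not needed for Theorem~\ref{th:main}.

\subsection{Reduction to Independent Teams}

\begin{lem}\label{lem:teams}
Given $B\ge B_0$, in polynomial time one can partition the vehicles into non-empty teams $Q_1,\dots,Q_p$ and the objects
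into sets $D_1,\dots,D_p$, and find a tour $\tau_a$ on the end-points of each non-empty $D_a$, with the following
properties if $B\ge\opt$.
\begin{enumerate}
\item {\bf Proximity:} every depot of $Q_a$ is within distance $4\ell_tB$ of every end-point of $D_a$.
\item {\bf Flow:} $\flow(D_a)\le2|Q_a|B$.
\item {\bf Tour length:} $d(\tau_a)\le20|Q_a|B$.
\end{enumerate}
\end{lem}
\begin{pf}
Let $G$ be the graph on $R$ in which two depots are adjacent if their distance is at most $2B$. Let $\mu(r)$ be the
number of vehicles at $r$. Apply Lemma~\ref{lem:cover}, and let $Q_a$ be the set of vehicles stationed in $X_a$. For
each object $i$, the set $K_i=\{r\in R: d(r,s_i)\le B\}$ is a non-empty clique of $G$. Put $i$ in one set $D_a$ for
which $K_i\subseteq Y_a$. Obtain $\tau_a$ by doubling and shortcutting a minimum spanning tree on the end-points of
$D_a$.

Any two depots of $Y_a$ are joined by at most $2(\ell_t-1)$ edges of $G$, so their distance is at most $4(\ell_t-1)B$.
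Both end-points of an object $i\in D_a$ are within $2B$ of a depot in $K_i\subseteq Y_a$. This proves property~1.

Now fix a schedule of makespan at most $B$. If vehicle $j$ holds object $i$ at vertex $v$ at time $x$, then
$d(s_i,v)\le x$ and $d(v,r_j)\le B-x$, so $r_j\in K_i$. Thus the objects of $D_a$ are handled only by vehicles stationed
in $Y_a$. There are $\mu(Y_a)\le2|Q_a|$ such vehicles, and their routes have total length at most $2|Q_a|B$. These
routes move each $i\in D_a$ a distance of at least $d(s_i,t_i)$ while carrying weight at most $k$, which proves
property~2.

The same routes visit all end-points of $D_a$. Add two copies of the spanning tree of $G[Y_a]$, of total length at most
$4B|Y_a|\le8|Q_a|B$. The result is a closed walk of length at most $10|Q_a|B$ through these end-points. Their minimum
spanning tree is no longer than this, and property~3 follows.
\end{pf}

\subsection{Algorithm for an Uncapacitated Team}

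\begin{pf}[Proof of Theorem~\ref{th:uncap}]
Consider a team $Q$ from Lemma~\ref{lem:teams}, with a non-empty set of objects and tour $\tau$, and fix one of its
depots $c$. Cut $\tau$ into $|Q|$ parts and give each segment to a different vehicle. In the first round a vehicle drives
along its segment, takes all of the team's objects with sources there to $c$, and goes home. After everyone has
finished, it drives the same route backwards, taking from $c$ the objects with destinations on its segment. A segment
has length at most $20B$. By proximity, the legs from home to the segment, from the segment to $c$, and from $c$ to home
have lengths at most $4\ell_tB$, $4\ell_tB$ and $8\ell_tB$. The teams work in parallel, so the makespan is
$O(\ell_tB)$.
\end{pf}

\section{Capacitated Multi-Vehicle Dial-a-Ride}\label{sec:cap}

With capacities, a single hub per team no longer suffices: objects that need to move only a short distance cannot all
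afford a long detour. Subsection~\ref{subsec:trips} therefore chooses hubs separately at each distance scale.
Subsection~\ref{subsec:algo} distributes the resulting work within a team.

\subsection{Routing through Hubs with Short Trips}\label{subsec:trips}

A {\em trip} is a closed walk from a vertex $h$, its {\em hub}, together with a batch of objects of total weight at most
$k$. A {\em collecting} trip picks up its batch at the sources and unloads it at $h$. A {\em delivering} trip loads its
batch at $h$ and takes it to the destinations. In both cases the vehicle is empty before and after the trip.

\begin{thm}\label{th:trips}
Let $D$ be a set of objects with $d(s_i,t_i)\le B$ for all $i\in D$, and let $\tau$ be a tour of length $L$ on their
end-points. In polynomial time one can find trips with hubs on $\tau$, such that each object belongs to exactly one
collecting trip and one delivering trip, these two have the same hub, and:
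\begin{enumerate}
\item {\bf Short trips:} every trip has length at most $16\ell B$.
\item {\bf Total length:} the trips of each kind have total length at most $64\ell\,(L+\flow(D))$.
\end{enumerate}
\end{thm}
\begin{pf}
An object with $s_i=t_i$ gets its own trips of length zero at the hub $s_i$. Divide the other objects into classes
$D_\delta=\{i\in D:\delta/2<d(s_i,t_i)\le\delta\}$, where $\delta$ ranges over the integer powers of two. We consider
only non-empty classes. For these, $\delta<2B$, and also $\delta<L$ because $L\ge2d(s_i,t_i)$ for every $i\in D$.

\smallskip
\noindent{\bf Clustering a class.} Cut $\tau$ into $\lceil L/\delta\rceil$ parts. This gives
$N_\delta\le\min\{n,2L/\delta\}$ segments of length at most $\delta$. Form a graph whose nodes are these segments, with
two of them adjacent if some object of $D_\delta$ has an end-point in each. Apply Lemma~\ref{lem:cover} with unit
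weights, and call the sets $Y_a$ {\em clusters}. Their sizes sum to at most $2N_\delta$. The segments containing $s_i$
and $t_i$ form a clique, so we can assign each $i\in D_\delta$ to one cluster that contains both.

\smallskip
\noindent{\bf Serving a cluster.} Let $Y$ be a cluster and $E$ the set of objects assigned to it. Let $\rho$ be the
number of levels of its spanning tree, so that $\rho\le\ell$ and $\rho\le|Y|$. Choose any vertex $h$ of the root segment
as the hub for all of $E$. Each edge of the spanning tree corresponds to a pair $s_i,t_i$ at distance at most $\delta$.
Adding these $|Y|-1$ metric edges to the segments of $Y$ gives a tree $T$ of length at most $2\delta|Y|$. A path from
$h$ in $T$ meets at most $\rho$ segments and uses fewer than $\rho$ added edges. Hence every vertex of $T$ is within
$2\rho\delta$ of $h$.

Cut an Euler tour of the doubled tree $T$ into $\lceil|Y|/\rho\rceil\le2|Y|/\rho$ parts. Each resulting path has length
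at most $4\rho\delta$. For each path, pack the objects of $E$ with sources on it into batches: start from singletons, and
merge two batches as long as two have weight at most $k/2$. At most one batch per path ends with weight at most $k/2$, so
there are at most $2|Y|/\rho+2w(E)/k$ batches in all. The collecting trip for a batch goes from $h$ to the start of its
path, along the path, and back to $h$. Its length is at most $8\rho\delta\le16\ell B$. Since $\delta<2d(s_i,t_i)$ for
$i\in E$, the total length of these trips is at most
\begin{equation}\label{eq:cluster}
8\rho\delta\left(\frac{2|Y|}{\rho}+\frac{2w(E)}{k}\right)\;\le\;16\,\delta|Y|+32\,\ell\cdot\flow(E).
\end{equation}
The delivering trips are built in the same way, from the same hub, with destinations in place of sources. They obey the
same bounds.

\smallskip
\noindent{\bf Summing up.} Adding~\eqref{eq:cluster} over all clusters and classes bounds the total length of each kind
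of trip by $32\sum_\delta\delta N_\delta+32\ell\cdot\flow(D)$. At most $1+\lg n$ classes have $L/n<\delta<L$, and each
of them has $\delta N_\delta\le2L$. For the classes with $\delta\le L/n$ we use $\delta N_\delta\le n\delta$, and this
geometric series sums to at most $2L$. Therefore $\sum_\delta\delta N_\delta\le2\ell L$, which gives property~2.
\end{pf}

\subsection{Algorithm for Capacitated \mdr}\label{subsec:algo}

The complete algorithm, for one value of $B$, appears in Figure~\ref{fig:algo}.

\begin{figure}[ht]
\begin{center}
\fbox{\parbox{5.9in}{\small
{\bf Input:} an instance of \mdr\ and a value $B\ge B_0$.

\smallskip
Form teams by Lemma~\ref{lem:teams}. All teams work in parallel. A team $Q$ with objects $D\ne\emptyset$ and tour
$\tau$ does the following.
\begin{enumerate}
\item Compute the trips of Theorem~\ref{th:trips} for $D$ and $\tau$.
\item\label{step:walk} Let $\sigma$ be the walk that follows $\tau$ and, on reaching each hub, makes all collecting
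trips of that hub.
\item\label{step:share} Divide $[0,d(\sigma)]$ into $|Q|$ equal intervals, one for each vehicle. Assign each trip to one
vehicle whose interval contains the time at which that trip starts in $\sigma$.
\item\label{step:run} Each vehicle that has trips drives to the hub of its first one, follows $\sigma$ until its last
one ends, carrying out its own trips, and returns to its depot.
\item When the whole team has returned, repeat Steps~\ref{step:walk}--\ref{step:run} with the delivering trips.
\end{enumerate}
{\bf Output:} a feasible schedule, of makespan $O(\log n)\cdot B$ if $B\ge\opt$.
}}
\end{center}
\caption{The algorithm for capacitated \mdr.}\label{fig:algo}
\end{figure}

\begin{pf}[Proof of Theorem~\ref{th:main}]
Every trip is carried out in full by one vehicle, which carries nothing else at the time, so the capacity is respected.
The first round takes each object from its source to its hub. The second round starts after the first has ended, and
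takes the object from the same hub to its destination. Thus the schedule is feasible and preempts each object at most
once. All steps are deterministic and take polynomial time.

Suppose that $B\ge\opt$, and consider either round of a team $Q$. Lemma~\ref{lem:teams} gives
$d(\tau)+\flow(D)\le22|Q|B$. By Theorem~\ref{th:trips},
$$d(\sigma)\;\le\;d(\tau)+64\ell\,\bigl(d(\tau)+\flow(D)\bigr)\;=\;O(\ell)\cdot|Q|B.$$
A vehicle's trips all start in one interval of length $d(\sigma)/|Q|$, and the last of them has length at most
$16\ell B$. Hubs are end-points of $D$, so by proximity the drives from and to its depot have length at most $4\ell B$
each. The round therefore takes time at most
$$\frac{d(\sigma)}{|Q|}+16\ell B+8\ell B\;=\;O(\ell B).$$
There are two rounds, and one of the values tried in Subsection~\ref{subsec:prelim} has $\opt\le B\le2\,\opt$. The best
schedule found thus has makespan $O(\log n)\cdot\opt$.
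\end{pf}

\end{document}
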